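\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{[\![#1]\!]}

\title{The exact maximizer of directed $4k$-cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fang and Huang proved that for fixed $\ell$ divisible by $4$, the carousel has asymptotically the most directed $\ell$-cycles of any $n$-vertex tournament. They asked whether it is an exact maximizer for large odd $n$. We prove that for every $\ell\ge 8$ divisible by $4$ and all large $n$, odd or even, the carousel is the unique maximizer. We also find how large $n$ has to be: as $\ell\to\infty$, the threshold is $(1+o(1))\,\ell(\pi/2)^\ell/(e^2+1)$. Just below this threshold, the carousel is beaten by quasirandom tournaments with balanced scores.
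\end{abstract}

\section{Introduction}

Once an extremal problem has been solved asymptotically, one would like to know whether the asymptotically best construction is exactly optimal, whether it is the only optimum, and from which size onwards. We study these questions for directed cycles in tournaments.

Write $C(G,\ell)$ for the number of directed $\ell$-cycles in a tournament $G$, and $C(n,\ell)$ for its maximum over $n$-vertex tournaments. The average over all such tournaments is $R(n,\ell)=\frac{(\ell-1)!}{2^\ell}\binom n\ell$. For odd $n$, the \textit{carousel tournament} $\Car_n$ has vertex set $\mathbb Z/n\mathbb Z$ and edges $x\to x+j$ for $0<j<n/2$. For even $n$, it is $\Car_{n+1}$ with one vertex removed.

The exact value of $C(n,3)$ goes back to Kendall and Babington Smith \cite{KS}, and that of $C(n,4)$ to Colombo \cite{Colombo} and to Beineke and Harary \cite{BH}. Savchenko \cite{Sav5} obtained exact results for $5$-cycles. For longer cycles, the known results concern the limit $c(\ell)=\lim_{n\to\infty}C(n,\ell)/R(n,\ell)$. Grzesik, Kr\'al', Lov\'asz and Volec \cite{GKLV} proved that $c(\ell)=1$ unless $4\mid\ell$. They also found $c(8)$ and the limiting structure of the extremal tournaments for $\ell\in\{4,8\}$. Fang and Huang \cite{FH} then completed the proof of a conjecture of Bartley and Day by showing that
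\[
c(\ell)=\lim_{n\to\infty}\frac{C(\Car_n,\ell)}{R(n,\ell)}=1+2\sum_{j=1}^\infty\left(\frac{2}{(2j-1)\pi}\right)^{\ell}\qquad\text{whenever }4\mid \ell .
\]
Using their majorization method, Divoux and Wang \cite{DW} showed that the carousel is asymptotically optimal for Hamiltonian cycles too. Fang and Huang raised the following problem.

\begin{question}[\cite{FH}]\label{q_FH}
Fix $k\ge3$. Is $C(n,4k)=C(\Car_n,4k)$ for all large odd $n$?
\end{question}

For $8$-cycles in regular tournaments, the same statement had been conjectured by Savchenko \cite{Sav8}. He also showed that $n$ must be taken large: doubly regular tournaments have more $8$-cycles than the carousel when $11\le n\le 35$, and fewer when $n\ge39$.

We answer Question \ref{q_FH} affirmatively, in a form that includes $8$-cycles, even $n$, uniqueness and stability. Let $q(G)$ be the least number of edges of $G$ that must be reversed to obtain a copy of $\Car_n$.

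\begin{theorem}\label{thm_main}
There are absolute constants $K,\eta>0$ such that the following holds. If $\ell\ge 8$ is divisible by $4$ and $n\ge K\ell(\pi/2)^\ell$, then every $n$-vertex tournament $G$ satisfies
\[
C(G,\ell)\le C(\Car_n,\ell)-\frac{\eta}{\ell\pi^\ell}\,q(G)^2\,n^{\ell-4}.
\]
In particular $C(n,\ell)=C(\Car_n,\ell)$, and $\Car_n$ is the only maximizer up to isomorphism.
\end{theorem}

The exponential lower bound on $n$ is necessary. Our second theorem determines the best constant in it for large $\ell$. Put
\[
n_\ell=\frac{\ell}{e^2+1}\left(\frac\pi2\right)^{\ell}.
\]

\begin{theorem}\label{thm_threshold}
For every $\varepsilon>0$ and every sufficiently large $\ell$ divisible by $4$:
\begin{enumerate}
\item[(i)] if $n\ge(1+\varepsilon)n_\ell$, then $\Car_n$ is the only $n$-vertex tournament with $C(n,\ell)$ directed $\ell$-cycles;
\item[(ii)] if $\ell^{20}\le n\le(1-\varepsilon)n_\ell$, then $C(\Car_n,\ell)<C(n,\ell)$.
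\end{enumerate}
Moreover, as $\ell\to\infty$ through multiples of $4$, uniformly in $n\ge\ell^{20}$,
\[
\frac{C(n,\ell)}{R(n,\ell)}=1+(1+o(1))\max\left\{\frac\ell n,\ \ 2\Big(\frac2\pi\Big)^{\ell}+\frac\ell n\tanh 1\right\}.
\]
\end{theorem}

Although this theorem only concerns large $\ell$, the value $n_8\approx35.3$ agrees with the crossover found by Savchenko.

The proofs follow the stability method of Simonovits \cite{Sim}. The difficulty is that replacing cycles by closed walks, as in \cite{GKLV,FH}, causes an error of order $n^{\ell-1}$, while reversing an edge of the carousel may cost only about $n^{\ell-4}$ cycles. We therefore have to bound the \emph{change} in this error by a small multiple of the loss in the main term. Two auxiliary theorems make this possible. Throughout the paper $n\ge8$, and all implied constants are absolute.

The \textit{matrix} of a tournament is the skew-symmetric matrix $A$ with $A_{xy}=1$ when $x\to y$. Let $T_n$ be the matrix of the transitive tournament, with $1$'s above the diagonal. \textit{Switching} by $\sigma\in\{\pm1\}^n$ replaces $A$ with $\diag(\sigma)A\diag(\sigma)$. We write $\|A\|$ for the operator norm and $|d|_n=\dist(d,n\mathbb Z)$. Pick's inequality \cite{Pick} says that $\|A\|\le\|T_n\|$ (see also \cite{DLSS}), and Fang and Huang proved that $\Tr A^{4k}\le\Tr T_n^{4k}$. We need both with linear stability.

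\begin{theorem}\label{thm_spectral}
Let $A$ be the matrix of an $n$-vertex tournament, and let $\delta=(\|T_n\|-\|A\|)/n$.
\begin{enumerate}
\item[(i)] There is a signed permutation matrix $Q$ such that the set $E$ of pairs on which $Q^TAQ$ and $T_n$ disagree satisfies $\sum_{\{j,k\}\in E}|j-k|_n=O(\delta n^3)$.
\item[(ii)] For every $\ell\ge8$ divisible by $4$,
\[
\Tr A^\ell\le\Tr T_n^\ell-\frac{n^4}{32}\left(\|T_n\|^{\ell-4}-\|A\|^{\ell-4}\right).
\]
\end{enumerate}
\end{theorem}

The parameter $\delta$ is invariant under switching, so two more are needed to single out the carousel. Let $s=A\one$ be the \textit{score vector} of $G$. If $n$ is even, its entries are odd; we let $\tau\in\{\pm1\}^n$ be the vector of their signs, and let $\gamma n^5$ be the number of cyclic triangles in $G$ switched by $\tau$. If $n$ is odd, we set $\tau=0$ and $\gamma=0$. In both cases define
\[
\rho=\frac1{n^3}\sum_x(s_x^2-\tau_x^2),\qquad \kappa=\rho+\gamma,\qquad \Delta=\delta+\kappa .
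\]
Let $G^e$ denote $G$ with the edge on the pair $e$ reversed. Call an isomorphism-invariant real function $F$ on $n$-vertex tournaments \textit{$L$-smooth} if
\[
\left|F(G)-F(G^e)-F(G^{e'})+F((G^{e})^{e'})\right|\le L\,n^{-|e\cup e'|}
\]
for every $G$ and all distinct pairs $e,e'$.

\begin{theorem}\label{thm_smooth}
Every $n$-vertex tournament $G$ satisfies $q(G)=O(n^2\sqrt\Delta)$, and
\[
|F(G)-F(\Car_n)|=O(L\Delta)\qquad\text{for every $L$-smooth $F$}.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm_spectral}}

For vectors we use the normalized inner product $\langle x,y\rangle=\frac1n\sum_j\overline{x_j}y_j$ and the norms $\|x\|_p=(\frac1n\sum_j|x_j|^p)^{1/p}$, with $\|x\|=\|x\|_2$. Put $S=A/n$ and $N=S^TS=-S^2$. The nonzero eigenvalues of $S$ come in conjugate pairs, $\Tr N\le1$, and each row of $S$ has Euclidean length at most $n^{-1/2}$. Hence
\begin{equation}\label{eq_basic}
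\|S\|\le2^{-1/2},\qquad \|Sx\|_\infty\le\|x\|_1,\qquad |(S^a)_{jk}|\le\frac{2^{1-a/2}}n\quad(a\ge1).
\end{equation}
These bounds hold for every skew-symmetric $A$ with entries in $[-1,1]$.

If a vector $v$ is extended to $\mathbb Z$ by the \textit{antiperiodic} rule $v_{j+n}=-v_j$, then $(T_nv)_j=v_{j+1}+\dots+v_{j+n-1}$. So $T_n$ commutes with the shift, and each of its powers has a constant diagonal. As in \cite[Lemma 4.2]{FH}, the Hermitian matrix $-iT_n/n$ has eigenvalues
\begin{equation}\label{eq_spec}
\frac1n\cot\frac{(2j-1)\pi}{2n},\qquad j=1,\dots,n.
\end{equation}
The largest is $\lambda_n=\|T_n\|/n=\frac2\pi-O(n^{-2})$, with unit eigenvector $\psi=(e^{i\pi j/n})_{j=1}^n$. It exceeds all the others by at least $1/3$. A direct count also gives
\begin{equation}\label{eq_T2}
(T_n^TT_n)_{jj}=n-1,\qquad (T_n^TT_n)_{jk}=n-2|j-k|\quad(j\ne k).
\end{equation}

We start with a simple counting lemma.

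\begin{lemma}\label{lem_deg}
Give each pair $e$ of vertices a weight $\omega(e)\ge1$, so that for all $t\ge 1$, each vertex lies in at most $4t$ pairs of weight at most $t$. Then every set $E$ of pairs, with total weight $\omega(E)$, satisfies
\[
\sum_x\deg_E(x)^2\le16\,\omega(E)\qquad\text{and}\qquad|E|^2\le4n\,\omega(E).
\]
\end{lemma}

\begin{proof}
The $j$-th lightest pair at $x$ has weight at least $j/4$, so the pairs of $E$ at $x$ weigh at least $\deg_E(x)^2/8$. Summing over $x$ gives the first bound. The second follows by Cauchy--Schwarz.
\end{proof}

For $x\in\mathbb R^n$, let $x^\#$ be the rearrangement of $(|x_1|,\dots,|x_n|)$ with $x^\#_1\le x^\#_n\le x^\#_2\le x^\#_{n-1}\le\cdots$. This chain ends at the index $\nu=\lfloor n/2\rfloor+1$. If $x_j$ is a non-negative, non-increasing function of $|j-\nu|$, then $x^\#=x$. We use the majorization theorem of Fang and Huang in the following form.

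\begin{proposition}[Fang and Huang]\label{prop_FH}
If $A$ is the matrix of an $n$-vertex tournament, $m\ge1$ and $x,y\in\mathbb R^n$, then
\[
y^T(A^TA)^mx\le (y^\#)^T(T_n^TT_n)^mx^\#.
\]
\end{proposition}

\begin{proof}
Let $x^*$ be the non-increasing rearrangement of the $|x_j|$. By \cite[Corollary 3.4]{FH}, $(A^{2m}x)^*$ is weakly majorized by $K_n^{2m}x^*$, for an explicit symmetric matrix $K_n$. By partial summation, the left side is therefore at most $(y^*)^TK_n^{2m}x^*$. The factorization of $T_n$ through $K_n$ in \cite[Section 3]{FH} gives $T_n^TT_n=\Pi^TK_n^2\Pi$, where $\Pi$ is the permutation matrix that sends $x^\#$ to $x^*$ for all $x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_spectral}}]
(i) For a real skew-symmetric matrix $B$ and $z\in\mathbb C^n$, let
\[
\Phi_B(z)=\langle z,-iBz\rangle=\frac2n\sum_{j<k}B_{jk}\operatorname{Im}(\overline{z_j}z_k).
\]
Choose a unit vector $z$ with $\Phi_S(z)=\|S\|=\lambda_n-\delta$. As in the classical proof of Pick's inequality, we conjugate $A$ by a signed permutation matrix so that $0\le\arg z_1\le\dots\le\arg z_n<\pi$, with $\arg 0=0$. Then $\operatorname{Im}(\overline{z_j}z_k)\ge0$ for $j<k$. Above the diagonal, $X=(T_n-A)/n$ has entries $2/n$ on $E$ and $0$ elsewhere, so $\Phi_X(z)\ge0$.

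Write $z=\alpha\psi+y$ with $y\perp\psi$. The spectral gap gives $\Phi_{T_n/n}(z)\le\lambda_n-\|y\|^2/3$, and therefore
\[
\Phi_X(z)+\|y\|^2/3\le\delta .
\]
Let $w=n^{-3}\sum_{\{j,k\}\in E}|j-k|_n$. Then $\Phi_X(\psi)=4n^{-2}\sum_{\{j,k\}\in E}\sin(\pi|j-k|/n)\ge8w$, and $\|X\psi\|^2=O(w)$ by Lemma \ref{lem_deg}. Expanding $\Phi_X(z)$, and using $|\alpha|^2=1-\|y\|^2$ and $\|X\|\le2$, we get
\[
8w\le\Phi_X(\psi)\le\Phi_X(z)+4\|y\|^2+2\|y\|\,\|X\psi\|=O(\delta+\sqrt{\delta w}).
\]
Hence $w=O(\delta)$.

(ii) Let $m=\ell/2-2$, $B=(A^TA)^m$ and $B_0=(T_n^TT_n)^m$. Fix a vertex $v$, and put $x=A^TAe_v$ and $h=T_n^TT_ne_\nu$. Then $(A^\ell)_{vv}=x^TBx$ and $(T_n^\ell)_{\nu\nu}=h^TB_0h$.

Proposition \ref{prop_FH} gives $y^Tx\le(y^\#)^Th\le\max_Qy^TQh$ for all $y$, where $Q$ ranges over the signed permutation matrices. By the separation theorem, $x$ lies in the convex hull of the vectors $Qh$. Since $B$ is positive semidefinite, $x^TBx\le(Qh)^TB(Qh)$ for some $Q$.

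We now split off a top eigenvector. Write $h=\phi+g$, where $\phi_j=\frac n4\cos\frac{\pi(j-\nu)}n$. Then $T_n^TT_n\phi=\|T_n\|^2\phi$ and $\phi^T\phi=n^3/32$. View $h$ and $\phi$ as functions of $d=|j-\nu|\le n/2$. By \eqref{eq_T2}, $h$ drops by at least $1$ at each step. Meanwhile $\phi$ is non-increasing, drops by at most $\pi/4$ at each step, and satisfies $0\le\phi\le\frac\pi8(n-2d)\le h$. Thus $\phi^\#=\phi$ and $g^\#=g$. Applying Proposition \ref{prop_FH} to the terms involving $g$,
\begin{align*}
(Qh)^TB(Qh)&\le\|A\|^{2m}\phi^T\phi+2\phi^TB_0g+g^TB_0g\\
&=h^TB_0h-\frac{n^3}{32}\left(\|T_n\|^{2m}-\|A\|^{2m}\right).
\end{align*}
As $T_n^\ell$ has a constant diagonal, summing over $v$ finishes the proof.
\end{proof}

If $\delta>0$ then $E\ne\emptyset$ in (i), so $\delta=\Omega(n^{-3})$. Also, $n^5\kappa$ is a non-negative integer. Every tournament therefore satisfies
\begin{equation}\label{eq_gap}
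\sqrt\delta=O(n^{3/2}\delta),\qquad\sqrt\kappa\le n^{5/2}\kappa .
\end{equation}

\section{Smooth functions near the carousel}

A \textit{near-carousel} is a tournament on $\mathbb Z/n\mathbb Z$ in which $x\to x+j$ whenever $0<j<n/2$. For odd $n$ the only one is $\Car_n$. For $n=2m$, the \textit{antipodal} pairs $\{x,x+m\}$ may be oriented freely, and $s_x=\tau_x$ equals $1$ exactly when $x\to x+m$. Let $G^{(j)}$ be the near-carousel in which $\tau_x=1$ for $x=j+1,\dots,j+m$. Each $G^{(j)}$ is a copy of $\Car_n$.

If $G^{(0)}$ is switched by $\tau$, then $x$ and $x+m$ become twins and $\{1,\dots,m\}$ stays transitive, so the whole tournament becomes transitive. The odd carousel is also a switching of a transitive tournament \cite[Section 4]{FH}. Thus $\Delta(\Car_n)=0$.

In this section a pair has weight
\[
\omega(x,y)=1+\dist\left(y-x,\tfrac n2\mathbb Z\right).
\]
Lemma \ref{lem_deg} applies to these weights. We first approximate an arbitrary tournament by a near-carousel.

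\begin{lemma}\label{lem_near}
Every $n$-vertex tournament $G$ can be labelled so that it differs from some near-carousel $G_0$ on a set $E_0$ of pairs with $\omega(E_0)=O(n^3\Delta)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_spectral}(i), we can label the vertices $1,\dots,n$ so that $G$ differs from the switching $G_1$ of $T_n$ by some $\sigma$ on a set $E$ with $\sum_E|j-k|_n=O(\delta n^3)$. By Lemma \ref{lem_deg}, $\sum_x\deg_E(x)^2=O(\delta n^3)$.

We use the standard circular picture of such a switching (cf.\ \cite{Brouwer}). On the circle $\mathbb R/2n\mathbb Z$, place vertex $j$ at $z_j=j$ if $\sigma_j=1$, and at $z_j=j+n$ otherwise. Then $j\to k$ in $G_1$ if and only if $z_k-z_j\in(0,n)$, and $z_k$ is at distance $|j-k|_n$ from $\{z_j,z_j+n\}$. Relabel the vertices by $\mathbb Z/n\mathbb Z$ in circular order, and let $s'$ be the score vector of $G_1$. For $0<j<n$ we then have
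\[
x\to x+j\text{ in }G_1\iff j<(n+s'_x)/2 .
\]
The number $b_x=|s'_x|-|\tau_x|$ is a non-negative even integer, and $b_x\le|s_x|-|\tau_x|+2\deg_E(x)$. Hence $\sum_xb_x^2=O(n^3\Delta)$.

Let $G_0$ be the near-carousel that agrees with $G$ on all antipodal pairs. Every pair of $E_0$ either lies in $E$ or is a non-antipodal pair on which $G_0$ and $G_1$ disagree.

The pairs $\{x,x+j\}$ of the second kind have $j$ strictly between $n/2$ and $(n+s'_x)/2$. For a given $x$ there are $b_x/2$ of them, each of weight at most $2+b_x/2$. Their total weight is at most $\sum_xb_x^2$.

Now take $\{x,y\}\in E$, and let $t=|j-k|_n$, where $j,k$ are its old labels. The vertices occupy distinct integer points of the circle, so in the new labels $y$ is within $t$ of $x$ or of $x+(n+s_x')/2$. Thus $\omega(x,y)\le3t+b_x$. By Cauchy--Schwarz, the pairs of $E$ have total weight at most $O(\delta n^3)+\sum_xb_x\deg_E(x)=O(n^3\Delta)$.
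\end{proof}

Among near-carousels, the parameter $\gamma$ controls the distance to $\Car_n$.

\begin{lemma}\label{lem_even}
Let $G_0$ be a near-carousel on $n=2m$ vertices, with score vector $\tau$. After a rotation, the set $H=\{1\le x\le m:\tau_x=-1\}$ satisfies
\[
|H|^2\le4\sum_{x\in H}\min(x,m+1-x)\le64\,n^4\gamma(G_0).
\]
\end{lemma}

\begin{proof}
The first inequality holds because the $j$-th smallest summand is at least $j/2$. For the second, rotate so that $\tau_1+\dots+\tau_m$ is as large as possible. Since $\tau_{x+m}=-\tau_x$, maximality gives $\tau_1+\dots+\tau_x\ge0$ and $\tau_x+\dots+\tau_m\ge0$ for $1\le x\le m$. So for each $x\in H$ there are at least
\[
\frac x2\cdot\frac{m+1-x}2\ge\frac n{16}\min(x,m+1-x)
\]
choices of $1\le a<x<b\le m$ with $\tau_a=\tau_b=1$. Each gives a cyclic triangle $a\to b\to x+m\to a$. These triangles are distinct, and they survive switching by $\tau$ because $\tau=1$ on all three vertices.
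\end{proof}

Let $\partial_{xy}F(G)$ be the value of $F$ when the pair $e=\{x,y\}$ of $G$ is oriented as $x\to y$, minus its value when it is oriented as $y\to x$. Suppose $F$ is $L$-smooth and $G,G'$ differ on a set $E$ of pairs. Reversing one edge at a time gives
\begin{align}
|\partial_{xy}F(G')-\partial_{xy}F(G)|&\le L\sum_{e'\in E\setminus\{e\}}n^{-|e\cup e'|},\label{eq_grad}\\
|F(G')-F(G)|&\le\sum_{\{x,y\}\in E}|\partial_{xy}F(G)|+L\sum_{\substack{e,e'\in E\\ e\ne e'}}n^{-|e\cup e'|}.\label{eq_taylor}
\end{align}
The next lemma says that symmetry alone makes the derivative small on light pairs.

\begin{lemma}\label{lem_grad}
If $F$ is $L$-smooth and $G_0$ is a near-carousel, then $\partial_{xy}F(G_0)=O(Ln^{-3}\omega(x,y))$.
\end{lemma}

\begin{proof}
For $0<d<n$, let $g(d)$ be the average of $\partial_{x,x+d}F$ over all near-carousels. By rotational symmetry it does not depend on $x$, and $g(n-d)=-g(d)$. Any two near-carousels differ on a matching, so \eqref{eq_grad} gives $\partial_{x,x+d}F(G_0)=g(d)+O(Ln^{-3})$.

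Exchanging two consecutive labels of a near-carousel changes only $O(1)$ edges. By \eqref{eq_grad} and the invariance of $F$, exchanging $x+d$ and $x+d+1$ shows that $g(d+1)=g(d)+O(Ln^{-3})$ for $1\le d\le n-2$. Exchanging $x$ and $x+1$ shows that $g(1)=-g(1)+O(Ln^{-3})$. Together with $g(n-d)=-g(d)$, these give $g(d)=O(Ln^{-3})$ for $d\in\{1,\lfloor n/2\rfloor,\lceil n/2\rceil,n-1\}$. The lemma follows by moving to $y-x$ from the nearest of these values.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_smooth}}]
Take $G_0$ and $E_0$ from Lemma \ref{lem_near}. Lemma \ref{lem_deg} gives $|E_0|=O(n^2\sqrt\Delta)$. By \eqref{eq_taylor} and Lemmas \ref{lem_grad} and \ref{lem_deg},
\[
|F(G)-F(G_0)|=O\bigg(\frac L{n^3}\Big(\omega(E_0)+\sum_x\deg_{E_0}(x)^2+\frac{|E_0|^2}n\Big)\bigg)=O(L\Delta).
\]
This proves the theorem for odd $n$.

Let $n=2m$. Outside the at most $2|E_0|$ vertices covered by $E_0$, the tournaments $G$ and $G_0$ have the same edges and the same scores. Hence $\gamma(G_0)\le\gamma(G)+2|E_0|n^{-3}=O(\Delta)$, as $|E_0|\le\omega(E_0)$. Rotate as in Lemma \ref{lem_even}. Then $G_0$ differs from $G^{(0)}$ on the pairs $\{x,x+m\}$ with $x\in H$, so $q(G)\le|E_0|+|H|=O(n^2\sqrt\Delta)$.

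The isomorphic tournaments $G^{(x-1)}$ and $G^{(x)}$ differ only on $\{x,x+m\}$. So $\partial_{x,x+m}F$ vanishes at $G^{(x)}$, and likewise at $G^{(x-m)}$. For $1\le x\le m$, these two tournaments differ from $G^{(0)}$ on $x$ and $m-x$ antipodal pairs respectively. Distinct antipodal pairs are disjoint, so \eqref{eq_grad} gives
\[
|\partial_{x,x+m}F(G^{(0)})|\le Ln^{-4}\min(x,m-x).
\]
Now \eqref{eq_taylor} and Lemma \ref{lem_even} give $|F(G_0)-F(G^{(0)})|=O(L\gamma(G_0))=O(L\Delta)$.
\end{proof}

\section{The contribution of the scores}

From now on $\ell\ge8$ is divisible by $4$, $n\ge\ell^{20}$, and $n$ exceeds a large absolute constant. For a quantity $F$ depending on the tournament $G$, we write $F^\circ$ for its value at $\Car_n$, and
\[
\df{F}=F-F^\circ .
\]
Let $P$ be the matrix with all entries $1/n$, and let $M=S+P$. In this section we bound
\[
\Psi=\Tr M^\ell-\Tr S^\ell .
\]
Fang and Huang proved that $\Psi\le1$. We need to compare $\Psi$ with $\Psi^\circ$, with a loss proportional to $\kappa$. For even $n$ this rests on the following discrete rearrangement inequality, in the spirit of those of Baernstein and Taylor \cite{BT}. Put $N_0=T_n^TT_n/n^2$ and $\beta_j=\langle\one,N_0^j\one\rangle$.

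\begin{lemma}\label{lem_rearr}
Let $n$ be even, $v\in\{\pm1\}^n$, and $D'_j=\beta_j-\langle v,N_0^jv\rangle$. Then $0\le D'_j\le2^{1-j}D'_1$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The lower bound is a case of Proposition \ref{prop_FH}. Extend $v$ antiperiodically, and let $h(d)$ count the $x\in\{1,\dots,n\}$ with $v_x\ne v_{x+d}$. Then $h$ is subadditive and $h(d)+h(n-d)=n$. Let $a_d=(h(1)+\dots+h(d))/\binom{d+1}2$, so that $a_{n-1}=1$. Averaging $h(d+1)\le h(t)+h(d+1-t)$ over $1\le t\le d$ gives $h(d+1)\le(d+1)a_d$, and hence $a_{d+1}\le a_d$. Therefore
\[
H(d):=\sum_{t=1}^d(h(t)-t)\ge0\quad(1\le d\le n-1),\qquad H(n-1)=0 .
\]

We have $(N_0^jv)_x=\sum_{d=0}^{n-1}k_j(d)v_{x+d}$ for antiperiodic sequences $k_j$ satisfying $k_{j+1}(d)=\sum_{t=0}^{n-1}k_1(t)k_j(d-t)$. By \eqref{eq_T2}, $k_1(0)=(n-1)/n^2$ and $k_1(d)=(n-2d)/n^2$ for $0<d<n$. In particular $\sum_{t=0}^{n-1}|k_1(t)|\le1/2$. By induction, $|k_j(d)-k_j(d+1)|\le2^{1-j}\cdot2/n^2$ for all $d$.

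Now $\langle v,N_0^jv\rangle=\frac1n\sum_{d=0}^{n-1}k_j(d)(n-2h(d))$, and $h(d)=d$ when $v=\one$. Partial summation gives
\[
D'_j=\frac2n\sum_{d=1}^{n-2}\big(k_j(d)-k_j(d+1)\big)H(d).
\]
For $j=1$ every difference in this sum equals $2/n^2$, and the upper bound follows.
\end{proof}

The function $\Psi$ is a polynomial in the moments $p_a=\langle\one,S^a\one\rangle$, so we estimate these next. Note that $p_0=1$, and that $p_a=0$ for odd $a$.

\begin{lemma}\label{lem_moments}
We have
\[
\sum_{a\ge0}\big|\df{p_a}\big|=O(\kappa+\delta/n)\qquad\text{and}\qquad\sum_{a=0}^{\ell-1}\df{p_a}\le-\kappa/4+O(\delta/n).
\]
\end{lemma}

\begin{proof}
Put $r=s-\tau$. Then $n^2\rho=\|r\|^2+2\langle r,\tau\rangle$ and $\langle r,\tau\rangle=\|r\|_1\|\tau\|$. Define
\[
b_j=\langle s,N^js\rangle-\langle\tau,N^j\tau\rangle=\langle r,N^jr\rangle+2\langle r,N^j\tau\rangle .
\]
Let $D_j=\beta_j-\langle\tau,N^j\tau\rangle$ for even $n$, and $D_j=0$ for odd $n$. Both $b_j$ and $D_j$ vanish at the carousel. Since $p_{2j+2}=(-1)^{j+1}n^{-2}\langle s,N^js\rangle$, we get
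\begin{equation}\label{eq_pj}
n^2\df{p_{2j+2}}=(-1)^{j+1}(b_j-D_j),\qquad b_0=n^2\rho,\quad D_0=0 .
\end{equation}

We first treat $b_j$. For $j\ge1$, \eqref{eq_basic} gives $\|N^j\tau\|_\infty\le\|S^{2j-1}\tau\|\le2^{1/2-j}\|\tau\|$, so $b_j=O(2^{-j}n^2\rho)$. Write $\sum_{j=1}^{\ell/2-2}(-1)^{j+1}N^j=NB$, where $B=I-N+N^2-\cdots$ has norm at most $1$. Then $\|NB\|\le1/2$ and $\|NB\tau\|_\infty\le\|SB\tau\|\le2^{-1/2}\|\tau\|$. Hence
\begin{equation}\label{eq_b}
\sum_{j=1}^{\ell/2-2}(-1)^{j+1}b_j\le2^{-1/2}n^2\rho\le\tfrac34n^2\rho .
\end{equation}

Next we treat $D_j$ for even $n$. A tournament with out-degrees $d_x$ has $\binom n3-\sum_x\binom{d_x}2$ cyclic triangles. So its sum of squared scores falls short of that of $T_n$ by $8$ times its number of cyclic triangles. Applied to $G$ switched by $\tau$, this says that $D_1=8n^2\gamma$.

Take $Q$ and $E$ from Theorem \ref{thm_spectral}(i), let $S_1=QT_nQ^T/n$, and define $D_j'$ as in Lemma \ref{lem_rearr} with $v=Q^T\tau$. The matrix $S-S_1$ has $2|E|=O(\delta n^3)$ nonzero entries, each equal to $\pm2/n$. By telescoping and \eqref{eq_basic},
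\[
|D_j-D'_j|\le\frac{4|E|}{n^2}\sum_{a+b=2j-1}\|S^a\tau\|_\infty\|S_1^b\tau\|_\infty=O(j2^{-j}n\delta).
\]
Lemma \ref{lem_rearr} now gives $\sum_j|D_j|=O(n^2\gamma+n\delta)$, and
\begin{equation}\label{eq_D}
\sum_{j=1}^{\ell/2-2}(-1)^{j+1}D_j\ge\Big(1-\frac12-\frac18-\cdots\Big)D_1'-O(n\delta)\ge\frac83n^2\gamma-O(n\delta).
\end{equation}
The two conclusions about $D_j$ are trivial for odd $n$. Substituting the bounds on $|b_j|$ and $|D_j|$ into \eqref{eq_pj} proves the first claim. Substituting \eqref{eq_b} and \eqref{eq_D} proves the second.
\end{proof}

Let $\theta_0=1$ and $\theta_j=\langle\one,M^{j-1}\one\rangle$ for $j\ge1$. Then
\begin{equation}\label{eq_theta}
0\le\theta_j\le1 .
\end{equation}
This is essentially the bound of Sah, Sawhney and Zhao \cite{SSZ} on directed paths. To see it, note that $M$ has non-negative entries, so $|\langle z,Mz\rangle|\le\langle|z|,M|z|\rangle=\|z\|_1^2\le\|z\|^2$ for all $z\in\mathbb C^n$. Berger's power inequality \cite{Pearcy} states that the bound $|\langle z,Mz\rangle|\le\|z\|^2$ is inherited by all powers of $M$.

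Expand $(S+P)^m$ into words, and sort them by the positions of the first and the last $P$. This gives
\begin{equation}\label{eq_words}
M^m=S^m+\sum_{a+b<m}\theta_{m-1-a-b}\,S^aPS^b,\qquad\text{so}\quad\Psi=\sum_{a=0}^{\ell-1}(a+1)p_a\theta_{\ell-1-a}.
\end{equation}
Sorting by the first $P$ alone gives $\theta_j=\sum_{a<j}p_a\theta_{j-1-a}$ for $j\ge 1$. Equivalently, $\sum_j\theta_jz^j=(1-\sum_ap_az^{a+1})^{-1}$. Subtracting the same identity for the carousel,
\begin{equation}\label{eq_dtheta}
\df{\theta_j}=\sum_{a+b+c=j-1}\df{p_a}\,\theta_b\,\theta_c^\circ=O\big(j(\kappa+\delta/n)\big).
\end{equation}
Let $\mu=\|S\one\|^2=\rho+\|\tau\|^2/n^2$. Then $\kappa\le\mu\le 1$ and $\mu^\circ\le\min(\mu,n^{-2})$. Since $|p_a|\le2^{1-a/2}\mu$ for $a\ge1$, the recurrence and \eqref{eq_words} also give
\begin{equation}\label{eq_near1}
\theta_j=1-O(j\mu),\qquad\Psi=1+O(\ell\mu).
\end{equation}

\begin{lemma}\label{lem_psi}
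We have $\Psi\le1-\mu/4$ and $\df{\Psi}\le-\kappa/5+O(\ell\delta/n)$.
\end{lemma}

\begin{proof}
The proof of \cite[Lemma 2.1]{FH} establishes two facts about $M=S+P$. Its real eigenvalues are non-negative with sum at most $1$, and its non-real eigenvalues $\lambda$ satisfy $\sum|\lambda|^\ell\le\Tr S^\ell$. For the first claim it therefore suffices to show that each real eigenvalue $t$ is at most $1-\mu/4$. Take a real unit eigenvector $v$, and let $\alpha=\langle\one,v\rangle$ and $y=\one-\alpha v$. Then $t=\langle v,Mv\rangle=\alpha^2$, $\|y\|^2=1-t$ and $Sv=-\alpha y$. Hence $\sqrt\mu=\|\alpha Sv+Sy\|\le2\sqrt{1-t}$, as required.

For the second claim, \eqref{eq_words} gives
\[
\df{\Psi}=\df{\theta_{\ell-1}}+\sum_{a=1}^{\ell-1}(a+1)\big(\df{p_a}\,\theta_{\ell-1-a}+p_a^\circ\,\df{\theta_{\ell-1-a}}\big).
\]
By \eqref{eq_theta}, \eqref{eq_dtheta} and \eqref{eq_near1}, the coefficient of $\df{p_a}$ in $\df{\theta_{\ell-1}}$ is $\ell-1-a+O(\ell^2\mu)$. Therefore
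\[
\df{\Psi}=\ell\sum_{a=0}^{\ell-1}\df{p_a}+O\big(\ell^2\mu(\kappa+\delta/n)\big).
\]
If $\mu\le c_0/\ell$, where $c_0$ is a small absolute constant, the claim follows from Lemma \ref{lem_moments}. If $\mu>c_0/\ell$, then the first claim and \eqref{eq_near1} give $\df{\Psi}\le-\mu/4+O(\ell/n^2)\le-\mu/5\le-\kappa/5$.
\end{proof}

\section{Proof of the main theorems}

We now pass from closed walks to cycles, keeping the first correction term exactly. Let $d_m$ be the vector with entries $n(M^m)_{xx}$, and put
\[
f=\frac{\ell\,2^\ell}{n^\ell}\,C(G,\ell),\qquad Y=\sum_{m=1}^{\ell-1}\langle d_m,d_{\ell-m}\rangle .
\]

\begin{proposition}\label{prop_reduction}
We have $f=\Tr S^\ell+\Psi-\frac{\ell}{2n}Y+Z$, where $Z=O(\ell^8/n^2)$ and $\df{Z}=O(\ell^8\Delta/n^2)$.
\end{proposition}

\begin{proof}
Give a sequence $(v_1,\dots,v_\ell)$ of vertices the weight $M_{v_1v_2}\cdots M_{v_\ell v_1}$, and let $t$ be its number of pairs $j<k$ with $v_j=v_k$. Then $f$ is the total weight of the sequences with $t=0$. The indicator of $t=0$ equals $1-t+\max(t-1,0)$. The first two terms contribute $\Tr M^\ell-\frac\ell{2n}Y$, so $Z$ is the contribution of the third.

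Let $U$ be a set of at most four vertices. We claim that the sequences visiting every vertex of $U$ contribute $O(\ell^8n^{-2-|U|})$ to $Z$. Since $\max(t-1,0)\le\binom t2$, we may sum over at most $\ell^4$ choices of two distinct pairs of positions that are required to coincide. Such a choice merges the positions into $\ell-2$ classes. In at most $\ell^4$ ways, assign the vertices of $U$ to distinct classes. At most $8$ positions are involved in these choices, and we bound the at most $16$ factors touching them by $2/n$ each. The other positions form paths. By \eqref{eq_theta}, the sum over such a path is at most what it would be if all its factors were $1/n$. There are $\ell-2-|U|$ unassigned classes, so each choice contributes at most $2^{16}n^{-\ell}n^{\ell-2-|U|}$. This proves the claim.

Taking $U=\emptyset$ bounds $Z$. A sequence that misses a vertex of $e\cup e'$ contributes nothing to the second difference of $Z$ at $e,e'$. So taking $U=e\cup e'$ shows that $Z$ is $O(\ell^8/n^2)$-smooth, and Theorem \ref{thm_smooth} applies.
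\end{proof}

Treating $Y$ in the same way would lose a power of $\ell$ in the range of $n$. To avoid this we isolate its leading part. Let $\sigma_m$ be the vector with entries $n(S^m)_{xx}$, and put
\[
V=\sum_{m=1}^{\ell-1}\Tr S^m .
\]
By \eqref{eq_basic}, $\|\sigma_m\|_\infty\le2^{1-m/2}$. The vector $\sigma^\circ_m$ is constant, because the carousel is a switching of a transitive tournament.

\begin{lemma}\label{lem_sigma}
For all $m\ge1$ we have $\|\sigma_m-\sigma_m^\circ\|_1=|\df{\Tr S^m}|=O(m^22^{-m/2}\Delta)$. In particular $\df{V}=O(\Delta)$.
\end{lemma}

\begin{proof}
The differences vanish if $m$ is odd or $m=2$, so let $m\ge4$ be even. By Proposition \ref{prop_FH} with $x=y=e_v$, the entries of $(-1)^{m/2}(\sigma_m^\circ-\sigma_m)$ are non-negative. This gives the equality.

View $\Tr S^m$ as a polynomial in the entries of $A$ above the diagonal, now ranging over $[-1,1]$. Its mixed derivative in the entries on two distinct pairs $e,e'$ is a sum of $O(m^2)$ terms $\pm n^{-2}(S^a)_{xx'}(S^b)_{y'y}$, where $a+b=m-2$, $e=\{x,y\}$ and $e'=\{x',y'\}$. At most one of $a,b$ is zero, and in that case the term vanishes unless $e$ meets $e'$. By \eqref{eq_basic}, $\Tr S^m$ is $O(m^22^{-m/2})$-smooth, and Theorem \ref{thm_smooth} applies.
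\end{proof}

\begin{lemma}\label{lem_Y}
Let $\xi=n^{1/2}\kappa+n^{-1/2}\delta$. Then
\[
\df{Y}=2\df{V}+O(\ell^6\xi+\ell^32^{-\ell/2}\Delta)\qquad\text{and}\qquad Y^\circ=\ell-1+2V^\circ+O(1/\ell).
\]
\end{lemma}

\begin{proof}
Let $u_a=S^a\one$, so $\|u_a\|_\infty\le1$, and recall that $u_1=(\tau+r)/n$ with $\|r\|\le n\sqrt\rho$. Multiplying vectors entrywise, \eqref{eq_words} gives
\begin{equation}\label{eq_dm}
d_m=\sigma_m+\sum_{a+b<m}(-1)^b\theta_{m-1-a-b}\,u_au_b .
\end{equation}
At the carousel $\|u_a\|_\infty\le1/n$ for $a\ge1$. By \eqref{eq_near1}, $d_m^\circ=\one+\sigma_m^\circ+O(\ell^2/n)$ entrywise, and the formula for $Y^\circ$ follows.

Substituting \eqref{eq_dm} writes $Y$ as a sum of $O(\ell^5)$ terms. Each is a bounded inner product multiplied by at most two of the $\theta_j$. These factors lie in $[0,1]$ and satisfy $\df{\theta_j}=O(\ell\xi)$ by \eqref{eq_dtheta}. There are four kinds of inner products.

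\smallskip
\emph{The products $\langle\sigma_m,\sigma_{\ell-m}\rangle$.} By Lemma \ref{lem_sigma}, these contribute $O(\ell^32^{-\ell/2}\Delta)$ to $\df Y$ in total.

\smallskip
\emph{The products $\langle\sigma_m,u_0u_0\rangle$.} These terms add up to $2\sum_m\theta_{\ell-m-1}\Tr S^m$. Since $\theta_j^\circ=1-O(\ell/n^2)$, they contribute $2\df V+O(\ell^2\xi)$.

\smallskip
\emph{The products $\langle\sigma_m,u_au_b\rangle$ with, say, $a\ge1$.} Here $\langle\sigma^\circ_m,u_au_b\rangle$ is a fixed bounded multiple of $p_{a+b}$, so by Lemma \ref{lem_moments} it is within $O(\xi)$ of its value at the carousel. Also $|u_au_b|\le(\one+|S^{a-1}r|)/n$ entrywise, and $\|\sigma_m-\sigma_m^\circ\|^2=O(\|\sigma_m-\sigma_m^\circ\|_1)=O(\Delta)$. Hence
\[
\langle\sigma_m-\sigma_m^\circ,u_au_b\rangle=O(\Delta/n+\sqrt{\Delta\rho})=O(\xi).
\]

\emph{The products $W=\langle u_au_b,u_cu_d\rangle$.} We show that $\df W=O(\ell\xi)$. If at most two indices are nonzero, then $W=\pm p_{a+b+c+d}$ and Lemma \ref{lem_moments} applies. Suppose at least three are nonzero. We have $\|u_j\|_3\le\|u_1\|_3$ for $j\ge1$, and $\|r\|_\infty\le n$. By H\"older's inequality,
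\[
|W|\le\|u_1\|_3^3=O(\|\tau\|n^{-3}+\rho).
\]
If $r\ne0$ then $\rho\ge n^{-3}$. So if $n$ is odd or $r\ne0$, both $W$ and $W^\circ$ are $O(\rho)$, and we are done.

In the remaining case $r=0$, so $\|u_j\|_\infty\le1/n$ for $j\ge1$, just as for the carousel. Label the carousel so that it differs from $G$ on $q(G)$ pairs. The identity $u_{j+1}-u_{j+1}^\circ=S(u_j-u_j^\circ)+(S-S^\circ)u_j^\circ$ gives $\|u_j-u_j^\circ\|_1\le4jq(G)/n^2$. Replace the factors of $W$ with nonzero index one at a time. At each step at least two of the other factors are bounded by $1/n$. By Theorem \ref{thm_smooth} and \eqref{eq_gap},
\[
\df W=O(\ell q(G)/n^4)=O(\ell\sqrt\Delta/n^2)=O(\ell\xi).
\]

Each term of the last two kinds thus contributes $O(\ell\xi)$, which proves the lemma.
\end{proof}

Since $n\ge\ell^{20}$, Proposition \ref{prop_reduction} and Lemma \ref{lem_Y} combine to give
\begin{equation}\label{eq_master}
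\df f=\df{\Tr S^\ell}+\df\Psi-\frac\ell n\df V+O\Big(\frac{\kappa}{n^{1/10}}+\frac\delta n\Big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
For $K$ large, the hypothesis on $n$ implies the standing assumptions of Section 4. By Theorem \ref{thm_spectral}(ii),
\[
\df{\Tr S^\ell}\le-\tfrac1{32}\big(\lambda_n^{\ell-4}-(\lambda_n-\delta)^{\ell-4}\big)\le-\tfrac1{32}\lambda_n^{\ell-4}(1-e^{-\ell\delta/2}).
\]
Substitute this and Lemmas \ref{lem_psi} and \ref{lem_sigma} into \eqref{eq_master}. Under the standing assumptions alone, we obtain
\begin{equation}\label{eq_final}
\df f\le-c_1\Big(\frac2\pi\Big)^{\ell}\min(1,\ell\delta)-\frac\kappa6+c_2\frac{\ell\delta}n
\end{equation}
with absolute constants $c_1,c_2>0$. Since $\min(1,\ell\delta)\ge\delta$, taking $K\ge2c_2/c_1$ gives $\df f\le-c_3(2/\pi)^\ell\Delta$ for an absolute constant $c_3>0$. By Theorem \ref{thm_smooth}, $q(G)^2=O(n^4\Delta)$. Multiplying by $n^\ell/(\ell2^\ell)$ completes the proof.
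\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_threshold}}]
All $o(\cdot)$ terms refer to $\ell\to\infty$, uniformly in $n\ge\ell^{20}$ and in $G$. By Proposition \ref{prop_reduction}, Lemma \ref{lem_Y} and \eqref{eq_master},
\[
f=\Psi+\Tr S^\ell-\frac1n\binom\ell2-\frac\ell nV+O\Big(\frac\kappa{n^{1/10}}+\frac1n\Big).
\]
Here $\Psi\le1-\kappa/4$ by Lemma \ref{lem_psi}. If $\rho=0$, then $\kappa\le n^{-2}$, and $\Psi=1+O(\ell/n^2)$ by \eqref{eq_near1}. Define the \textit{excess} of $G$ by $X(G)=C(G,\ell)/R(n,\ell)-1$. Since
\[
1+X(G)=\frac{n^\ell f}{n(n-1)\cdots(n-\ell+1)}=\bigg(1+\frac1n\binom\ell2+O\Big(\frac{\ell^4}{n^2}\Big)\bigg)f,
\]
and $0\le\Tr S^\ell\le2^{1-\ell/2}$, we conclude that
\begin{equation}\label{eq_excess}
X(G)\le\Tr S^\ell-\frac\ell nV+O(1/n),\qquad\text{with equality if }\rho=0 .
\end{equation}
Let $x_j\in[0,1/2]$ be the eigenvalues of $N$. Their sum is $1-1/n$, and
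\begin{equation}\label{eq_V}
-V=\sum_j\big(x_j-x_j^2+\dots+x_j^{\ell/2-1}\big),\qquad\text{so}\quad 1-\frac1n-\Tr S^4\le-V\le1 .
\end{equation}
Put $a=\ell/n$ and $b=2(2/\pi)^\ell$. We estimate the excess in four cases.

\smallskip
\emph{The carousel.} By \eqref{eq_spec}, $\Tr S^\ell=(1+o(1))b$. By \eqref{eq_spec}, \eqref{eq_V} and dominated convergence,
\[
-V^\circ=\sum_j\frac{x_j}{1+x_j}+o(1)=\sum_{j=1}^\infty\frac{2}{1+(2j-1)^2\pi^2/4}+o(1)=\tanh1+o(1),
\]
where the last step is the partial fraction expansion of $\tanh$. Hence
\begin{equation}\label{eq_car}
X(\Car_n)=b+a\tanh1+o(a+b).
\end{equation}

\emph{A quasirandom competitor.} For odd $n$, consider the tournament on $\mathbb Z/n\mathbb Z$ with $A_{x,x+j}=\epsilon_j$ for $0<j<n/2$, where the $\epsilon_j$ are independent uniform signs. It is regular. Its eigenvalues are $2i\sum_j\epsilon_j\sin(2\pi jt/n)$ for $0\le t<n$, and each has fourth moment at most $12n^2$. So some choice of signs gives $\Tr A^4\le12n^3$. For even $n$, delete a vertex from such a tournament of order $n+1$; by interlacing, this does not increase $\Tr A^4$. In both cases we get a tournament $G'$ with $\rho=0$ and $\Tr S^4=O(1/n)$. By \eqref{eq_excess} and \eqref{eq_V},
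\begin{equation}\label{eq_qr}
X(G')\ge(1-o(1))a .
\end{equation}

\emph{Tournaments with $\delta>\ell^{-1/2}$.} Here $\Tr S^\ell\le(2/\pi-\delta)^{\ell-2}=o(b)$. By \eqref{eq_excess} and \eqref{eq_V},
\begin{equation}\label{eq_far}
X(G)\le a+o(a+b).
\end{equation}

\emph{Tournaments with $\delta\le\ell^{-1/2}$.} Here $\min(1,\ell\delta)\ge\sqrt\ell\,\delta$, so \eqref{eq_final} gives
\begin{equation}\label{eq_close}
\df f\le-\big(\tfrac12c_1\sqrt\ell\,b-c_2a\big)\delta-\kappa/6 .
\end{equation}
In particular $X(G)\le X(\Car_n)+o(a)$.

\smallskip
These four estimates prove the formula for $C(n,\ell)/R(n,\ell)$. Since $1-\tanh1=2/(e^2+1)$, we also have
\[
(b+a\tanh1)-a=b\Big(1-\frac{n_\ell}n\Big)=\frac{2a}{e^2+1}\Big(\frac n{n_\ell}-1\Big).
\]
If $n\le(1-\varepsilon)n_\ell$, then $b=O(a)$, and \eqref{eq_car} and \eqref{eq_qr} show that $G'$ beats the carousel. This proves (ii).

If $n\ge(1+\varepsilon)n_\ell$ and $\ell$ is large, then $n\ge\ell^{20}$ and $a=O(b)$. By \eqref{eq_car} and \eqref{eq_far}, the carousel beats every tournament with $\delta>\ell^{-1/2}$. By \eqref{eq_close}, it beats every remaining tournament with $\Delta>0$. Finally, $\Delta=0$ forces $q(G)=0$ by Theorem \ref{thm_smooth}. This proves (i).
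\end{proof}

Two problems are left open by our arguments. We have not made $K$ explicit, and Theorem \ref{thm_threshold} locates the threshold only for large $\ell$. Savchenko's computations \cite{Sav8} suggest the following question in the first case.

\begin{question}
Is $\Car_n$ the unique maximizer of the number of directed $8$-cycles for every $n\ge39$?
\end{question}

Our results also say nothing about $n<\ell^{20}$. At $\ell=n$ the carousel is again asymptotically optimal \cite{DW}, which points to a second transition.

\begin{question}
For which $\alpha\in(0,1)$ is $C(\Car_n,\lfloor\alpha n\rfloor)=(1-o(1))\,C(n,\lfloor\alpha n\rfloor)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BT} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BH} L. W. Beineke and F. Harary, The maximum number of strongly connected subtournaments, \emph{Canad. Math. Bull.} 8 (1965), 491--498.

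\bibitem{Brouwer} A. E. Brouwer, \emph{The enumeration of locally transitive tournaments}, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{Colombo} U. Colombo, Sui circuiti nei grafi completi, \emph{Boll. Un. Mat. Ital.} 19 (1964), 153--170.

\bibitem{DLSS} B. Deng, X. Li, B. Shader and W. So, On the maximum skew spectral radius and minimum skew energy of tournaments, \emph{Linear Multilinear Algebra} 66 (2018).

\bibitem{DW} A. Divoux and S. Wang, The maximum number of Hamiltonian cycles in tournaments, arXiv:2610.23755.

\bibitem{FH} Y. Fang and H. Huang, Maximizing directed cycles in tournaments, arXiv:2608.06238.

\bibitem{GKLV} A. Grzesik, D. Kr\'al', L. M. Lov\'asz and J. Volec, Cycles of a given length in tournaments, \emph{J. Combin. Theory Ser. B} 158 (2023), 117--145.

\bibitem{KS} M. G. Kendall and B. Babington Smith, On the method of paired comparisons, \emph{Biometrika} 31 (1940), 324--345.

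\bibitem{Pearcy} C. Pearcy, An elementary proof of the power inequality for the numerical radius, \emph{Michigan Math. J.} 13 (1966), 289--291.

\bibitem{Pick} G. Pick, \"Uber die Wurzeln der charakteristischen Gleichungen von Schwingungsproblemen, \emph{Z. Angew. Math. Mech.} 2 (1922), 353--357.

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao, Paths of given length in tournaments, \emph{Comb. Theory} 3 (2023); arXiv:2012.00262.

\bibitem{Sav5} S. V. Savchenko, On 5-cycles and strong 5-subtournaments in a tournament of odd order $n$, arXiv:2403.19555.

\bibitem{Sav8} S. V. Savchenko, On the number of 8-cycles for two particular regular tournaments of order $N$ with diametrically opposite local properties, arXiv:2403.07629.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

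\end{thebibliography}

\end{document}
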